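\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{quest}[lemma]{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\def\phi{\varphi}
\def\rho{\varrho}

\title[Binate groups and commuting conjugates]{Bounded cohomology with coefficients, binate groups and commuting conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binate groups are known to have no bounded cohomology in positive degrees with trivial real coefficients. We prove the same vanishing with coefficients in the dual of every weakly almost periodic module, and so in every unitary representation and every reflexive module. The theorem holds for a class of groups that also contains all groups with commuting conjugates. For the latter, where vanishing was known in degree~$2$ with real coefficients, we obtain all positive degrees and the duals of all tame modules, which include all separable dual modules.

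Our bounds on primitives are linear in the degree. We show that no bound independent of the degree is possible.
\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology goes back to Johnson~\cite{Johnson} and Gromov~\cite{Gromov}. Most complete computations of it rest on vanishing theorems. The basic one is due to Johnson: A group~$\Gamma$ is amenable if and only if $\HH^n_b(\Gamma;V)\cong 0$ for all $n\geq 1$ and all dual Banach $\Gamma$-modules~$V$. Beyond amenable groups, one therefore has to restrict the coefficients. If the vanishing holds for the trivial module~$\R$, then $\Gamma$ is called \emph{boundedly acyclic}.

Non-amenable examples typically come from the possibility of displacing subgroups. We consider the following conditions; the first two are classical~\cite{Berrick,Varadarajan,Kotschick,FFL}.

\begin{defi}\label{defi:groups}
A group $\Gamma$ has \emph{stably commuting conjugates} if for every finitely generated subgroup $H\leq\Gamma$ there are homomorphisms $\phi,\psi\colon H\to\Gamma$, whose images centralise~$H$, and an element $t\in\Gamma$ with
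\[ h\cdot\phi(h)=t\,\psi(h)\,t^{-1}\qquad\text{for all }h\in H. \]
Two special cases are:
\begin{enumerate}
\item $\Gamma$ is \emph{binate} if one can always take $\phi=\psi$;
\item $\Gamma$ has \emph{commuting conjugates} if one can always take $\phi$ trivial, i.e., if every such $H$ commutes with one of its conjugates.
\end{enumerate}
\end{defi}

Fournier-Facio, L\"oh and Moraschini proved that binate groups are boundedly acyclic~\cite[Theorem~1.3]{FFLM}, generalising theorems of Matsumoto--Morita~\cite{MM} and L\"oh~\cite{Loeh}. Their proof uses ordinary acyclicity and concerns trivial coefficients. Monod then showed by an ergodic argument that wreath products $G\wr\Z$ have vanishing bounded cohomology with all separable dual coefficients~\cite{Monod:lamp}. Campagnolo, Fournier-Facio, Lodha and Moraschini extended this to groups with \emph{commuting cyclic conjugates}, in which the powers of a single element produce the commuting conjugates~\cite{CFFLM}. This criterion covers neither all binate groups nor all groups with commuting conjugates~\cite{displacement}.

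We remove the need for such an element. The relevant coefficients are the following.

\begin{defi}\label{defi:modules}
A Banach $\Gamma$-module $E$ is \emph{weakly almost periodic} if all $\Gamma$-orbits in~$E$ are relatively weakly compact. It is \emph{tame} if every sequence contained in an orbit has a weakly Cauchy subsequence.
\end{defi}

The \emph{$n$-th vanishing modulus} is the infimum of all $K$ such that every bounded $n$-cocycle $c$ has a primitive of norm at most $K\cdot|c|_\infty$~\cite{FFLM,MN}.

\begin{thm}[Theorem~\ref{thm:scc}]\label{intro:binate}
Let $\Gamma$ be a binate group or, more generally, a group with stably commuting conjugates. Let $E$ be a weakly almost periodic $\Gamma$-module. Then
\[ \HH^n_b(\Gamma;E')\cong 0\qquad\text{for all }n\geq 1, \]
with $n$-th vanishing modulus at most $2n+1$.
\end{thm}

This applies to all unitary representations, to all reflexive modules, to $\ell^1(X)$ for $\Gamma$-sets~$X$, and to $L^\infty(X,\mu)$ for probability measure preserving actions (Example~\ref{ex:modules}). The case $E=\R$ gives a new proof of the theorem of Fournier-Facio, L\"oh and Moraschini, which uses neither ordinary acyclicity nor induction on the degree.

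\subsection*{Commuting conjugates}

Groups with commuting conjugates have vanishing stable commutator length by a result of Kotschick~\cite{Kotschick}, and $\HH^2_b(\,\cdot\,;\R)$ vanishes by a result of Fournier-Facio and Lodha~\cite{FFL}. To our knowledge, higher degrees have remained open even for real coefficients; Monod observed that there was no evident reason to expect vanishing in this generality~\cite[Introduction]{Monod:lamp}. We prove:

\begin{thm}[Corollary~\ref{cor:cc}]\label{intro:cc}
Let $\Gamma$ be a group with commuting conjugates and let $E$ be a tame $\Gamma$-module. Then $\HH^n_b(\Gamma;E')\cong 0$ for all $n\geq1$, with $n$-th vanishing modulus at most $n+1$. In particular, $\Gamma$ has vanishing bounded cohomology in positive degrees with all separable dual coefficients.
\end{thm}

This contains the main theorem of~\cite{CFFLM} and applies to all mitotic groups. A relative version extends Monod's theorem to tame modules. For instance, every tame action of a wreath product $G\wr\Z$ or of the Thompson group~$F$ preserves a probability measure (Corollary~\ref{cor:tame}).

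\subsection*{Vanishing moduli}

The second vanishing modulus of a boundedly acyclic group is~$1$, and Fournier-Facio, L\"oh and Moraschini asked whether this persists in higher degrees~\cite[Proposition~4.15, Question~4.17]{FFLM}. It fails in every higher degree. In particular, the constants above must grow with~$n$.

\begin{thm}[Corollary~\ref{cor:modulus}]\label{intro:modulus}
There is a binate group with commuting conjugates whose $n$-th vanishing modulus with real coefficients lies between $\max\{5/4,\log(n/2)\}$ and $n+1$, for every $n\geq3$.
\end{thm}

\subsection*{Separable coefficients}

One would like Theorem~\ref{intro:binate} to include \emph{all} separable dual modules. We prove this in degree~$2$ (Proposition~\ref{prop:degree2}). For binate groups without commuting conjugates, we have neither a proof nor a counterexample in degrees $n\geq 3$ (Question~\ref{q:sep}).

\subsection*{Organisation of this article}

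Section~\ref{s:bc} collects the tools from bounded cohomology. Theorems~\ref{intro:binate} and~\ref{intro:cc} are deduced in Section~\ref{s:vanishing} from a zero-one law, which is proved in Appendix~\ref{appx}. Section~\ref{s:applications} gives applications, Section~\ref{s:modulus} treats vanishing moduli, and Section~\ref{s:sep} discusses separable coefficients.

\section{Bounded cohomology}\label{s:bc}

Groups are discrete and need not be countable. Banach spaces are real, and groups act on them by linear isometries. A \emph{dual module} is the dual $E'$ of a Banach $\Gamma$-module $E$, with the contragredient action.

\subsection{Definition and compactness}

The bounded cohomology $\HH^*_b(\Gamma;V)$ is the cohomology of the complex $\CC^*_b(\Gamma;V):=\ell^\infty(\Gamma^{*+1},V)^\Gamma$ of bounded equivariant functions, with the simplicial coboundary~$\delta$. Products of tuples and maps applied to tuples are understood entrywise.

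If $V$ is dual, we give cochains the topology of pointwise weak$*$ convergence. Then $\delta$ is continuous and closed balls are compact. The next lemma is a variant of~\cite[Proposition~4.13]{FFLM}.

\begin{lemma}\label{lem:local}
Let $V$ be a dual $\Gamma$-module, let $n\geq1$, $c\in\CC^n_b(\Gamma;V)$ and $K\geq0$. Suppose that for every non-empty finite set $D\subset\Gamma$ there is $b_D\in\CC^{n-1}_b(\langle D\rangle;V)$ with $|b_D|_\infty\leq K$ and $\delta b_D=c$ on $D^{n+1}$. Then $c=\delta b$ for some $b\in\CC^{n-1}_b(\Gamma;V)$ with $|b|_\infty\leq K$.
\end{lemma}

\begin{proof}
Extend each $b_D$ by zero to $\Gamma^n$, and let $b$ be an accumulation point of the resulting net. Each of the closed conditions $b(\gamma y)=\gamma b(y)$ and $\delta b(x)=c(x)$ is satisfied by $b_D$ for all large enough~$D$, and hence by~$b$.
\end{proof}

\subsection{Coefficients}\label{ss:coefficients}

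Weakly almost periodic modules are tame by the Eberlein--\v Smulian Theorem. By Rosenthal's Theorem~\cite{Rosenthal}, a module is tame if and only if no orbit contains a sequence equivalent to the basis of~$\ell^1$. The terminology comes from topological dynamics~\cite{GM}.

\begin{example}\label{ex:modules}\leavevmode
\begin{enumerate}
\item A reflexive module is the dual of a reflexive module, and reflexive modules are weakly almost periodic.
\item The vectors with relatively weakly compact orbit form a closed subspace. Hence a module is weakly almost periodic if it contains a dense image of a Hilbert module under a bounded equivariant map. This applies to $c_0(X)$ for a $\Gamma$-set $X$, and to $L^1(X,\mu)$ for a probability measure preserving action. The duals are $\ell^1(X)$ and $L^\infty(X,\mu)$.
\item If $E'$ is separable, then $E$ is tame: By a diagonal argument, every bounded sequence in $E$ has a weakly Cauchy subsequence.
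\end{enumerate}
\end{example}

A function in $\ell^\infty(H)$ is weakly almost periodic if its left translates form a relatively weakly compact set. We will use Ryll-Nardzewski's theorem that, for every group~$H$, the space of these functions has a mean that is invariant under both left and right translations~\cite[Section~3.1]{Greenleaf}.

For $u\in E$ and $v\in E'$, we set $p_u(v):=\sup_{\gamma\in\Gamma}|\langle v,\gamma u\rangle|$. For sequences $(v_k)$ and $(w_k)$ in $E'$, we write
\[ v_k\approx w_k\qquad\text{if }\lim_{k\to\infty}p_u(v_k-w_k)=0\text{ for every }u\in E. \]
This implies that $v_k-w_k\to0$ in the weak$*$ topology. As the semi-norms $p_u$ are invariant, it also implies $\gamma_kv_k\approx\gamma_kw_k$ for \emph{every} sequence $(\gamma_k)$ in~$\Gamma$.

\subsection{Averaging cocycles}

Let $V$ be a dual module, let $n\geq1$, and let $c\in\CC^n_b(\Gamma;V)$ be a cocycle. For a finitely supported probability measure $\mu$ on~$\Gamma$, we set
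\[ c^\mu(g_0,\dots,g_n):=\sum_{y_0,\dots,y_n\in\Gamma}\mu(y_0)\cdots\mu(y_n)\cdot c(g_0y_0,\dots,g_ny_n). \]
If $\mu$ is the Dirac measure at $t$, we write $c^t$. Let $A(c)$ be the closed convex hull of all the $c^\mu$. This is a compact convex set of cocycles of norm at most $|c|_\infty$, and it contains~$c$. Because $(c^\mu)^t=c^{t\mu}$, it is stable under $a\mapsto a^t$ for every $t\in\Gamma$.

\begin{lemma}\label{lem:prism}
Let $a,a'\in A(c)$.
\begin{enumerate}
\item There is $b\in\CC^{n-1}_b(\Gamma;V)$ with $|b|_\infty\leq n\cdot|c|_\infty$ and $\delta b=a-a'$.
\item There is $b\in\CC^{n-1}_b(\Gamma;V)$ with $|b|_\infty\leq(n+1)\cdot|c|_\infty$ and
\[ \delta b(g)=a(g)-a'(g)+a'(g_1,\dots,g_1)\qquad\text{for all }g=(g_0,\dots,g_n). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The set of all $\delta b$ with $|b|_\infty\leq n\cdot|c|_\infty$ is compact and convex. For the first part, we may therefore assume that $a=c^\nu$ and $a'=c^\mu$. Let $b(g_0,\dots,g_{n-1})$ be the expected value of
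\[ \sum_{i=0}^{n-1}(-1)^i\,c(g_0y_0,\dots,g_iy_i,\,g_iz_i,\dots,g_{n-1}z_{n-1}), \]
where the $y_i$ have law~$\mu$, the $z_i$ have law~$\nu$, and all of them are independent. This is the usual prism operator between the vertex maps $(g,y,z)\mapsto gy$ and $(g,y,z)\mapsto gz$. Since $c$ is a cocycle and taking expectations commutes with~$\delta$, we obtain $\delta b=c^\nu-c^\mu$.

For the second part, we add the cochain $e(g_0,\dots,g_{n-1}):=a'(g_0,\dots,g_0)$. If $n$ is even, then $\delta e(g)=a'(g_1,\dots,g_1)$. If $n$ is odd, then the cocycle identity shows that $a'$ vanishes on constant tuples, so the same equation holds.
\end{proof}

\section{The vanishing theorems}\label{s:vanishing}

\subsection{Commuting families}

We call a sequence $(\theta_k)_{k\geq1}$ of homomorphisms $H\to\Gamma$ a \emph{commuting family} if $[\theta_j(H),\theta_k(H)]=1$ whenever $j\neq k$.

\begin{lemma}\label{lem:families}
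Let $\Gamma$ have stably commuting conjugates and let $H\leq\Gamma$ be finitely generated. Then there are commuting families $(\phi_k)$ and $(\psi_k)$, whose images centralise~$H$, and elements $t_k\in\Gamma$ with
\[ h\cdot\phi_k(h)=t_k\,\psi_k(h)\,t_k^{-1}\qquad\text{for all }h\in H\text{ and }k\geq1. \]
If $\Gamma$ has commuting conjugates, then all $\phi_k$ can be chosen trivial.
\end{lemma}

\begin{proof}
Set $H_0:=H$. Inductively, apply Definition~\ref{defi:groups} to $H_{k-1}$, restrict the two homomorphisms to~$H$, and set $H_k:=\langle H_{k-1},\phi_k(H),\psi_k(H)\rangle$. The images of $\phi_k$ and $\psi_k$ centralise $H_{k-1}$, which contains $H$ and all earlier images.
\end{proof}

The key input says that, after averaging, a cocycle hardly depends on the late members of a commuting family. The idea of using a product measure on commuting copies is Monod's~\cite{Monod:lamp}. He exploits the ergodicity of the shift on the copies, whereas we need no symmetry of the family.

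\begin{prop}[Zero-one law]\label{prop:zeroone}
Let $E$ be a tame $\Gamma$-module, let $n\geq1$, and let $c\in\CC^n_b(\Gamma;E')$ be a cocycle. Let $(\theta_k\colon H\to\Gamma)_{k\geq1}$ be a commuting family and let $D\subset H$ be finite and non-empty. Then there exist $a,a_1,a_2,\ldots\in A(c)$ such that
\[ a_k\bigl(g\cdot\theta_k(x)\bigr)\approx a(g)\qquad\text{for all }g\in\Gamma^{n+1}\text{ and }x\in D^{n+1}. \]
\end{prop}

The proof is given in Appendix~\ref{appx}. Since $\approx$ is insensitive to the group action, the members of the family may be conjugated individually:

\begin{cor}\label{cor:conjugated}
In the situation of Proposition~\ref{prop:zeroone}, let $(t_k)$ be a sequence in~$\Gamma$, let $\Delta_k:=t_k\theta_kt_k^{-1}$, and let $(c_k)$ be a sequence in $A(c)$. Then there are $b_k\in\CC^{n-1}_b(\Gamma;E')$ with $|b_k|_\infty\leq(n+1)\cdot|c|_\infty$ and
\[ \delta b_k\bigl(\Delta_k(x)\bigr)\approx c_k\bigl(\Delta_k(x)\bigr)\qquad\text{for all }x\in D^{n+1}. \]
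\end{cor}

\begin{proof}
Let $a$ and $a_k$ be as in Proposition~\ref{prop:zeroone} and set $a'_k:=a_k^{t_k}\in A(c)$. For all $x\in D^{n+1}$, we have
\[ a'_k\bigl(\Delta_k(x)\bigr)=a_k\bigl(t_k\theta_k(x)\bigr)=t_k\cdot a_k\bigl(\theta_k(x)\bigr)\approx t_k\cdot a(1,\dots,1). \]
The right hand side is independent of~$x$, so $a'_k(\Delta_k(x))\approx a'_k(\Delta_k(x_1,\dots,x_1))$. Now apply Lemma~\ref{lem:prism}(2) to $c_k$ and $a'_k$.
\end{proof}

\subsection{Groups with commuting conjugates}

We prove a relative statement.

\begin{thm}\label{thm:relative}
Let $\Lambda\leq\Gamma$. Suppose that for every finitely generated $H\leq\Lambda$ there is a sequence $(t_k)_{k\geq1}$ in $\Gamma$ such that the groups $t_k^{-1}Ht_k$ commute pairwise. Let $E$ be a tame $\Gamma$-module and let $n\geq1$. Then for every cocycle $c\in\CC^n_b(\Gamma;E')$ there is $b\in\CC^{n-1}_b(\Lambda;E')$ with
\[ \delta b=c|_\Lambda\qquad\text{and}\qquad|b|_\infty\leq(n+1)\cdot|c|_\infty. \]
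\end{thm}

\begin{proof}
Let $D\subset\Lambda$ be finite and non-empty, let $H:=\langle D\rangle$, and let $\theta_k(h):=t_k^{-1}ht_k$. We apply Corollary~\ref{cor:conjugated} with $c_k:=c$. Here every $\Delta_k$ is the inclusion of~$H$, so $\delta b_k(x)\to c(x)$ in the weak$*$ topology for all $x\in D^{n+1}$. An accumulation point $b_D$ of the sequence $(b_k|_H)$ thus satisfies $\delta b_D=c$ on $D^{n+1}$. We conclude by Lemma~\ref{lem:local}, applied to~$\Lambda$.
\end{proof}

\begin{cor}\label{cor:cc}
If $\Gamma$ has commuting conjugates and $E$ is tame, then $\HH^n_b(\Gamma;E')\cong0$ for all $n\geq1$, with vanishing modulus at most $n+1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:families}, we can take $\Lambda=\Gamma$ in Theorem~\ref{thm:relative}.
\end{proof}

\subsection{Binate groups}

If the $\phi_k$ are non-trivial, then the same argument yields primitives that are equivariant for the twisted actions $h\mapsto h\phi_k(h)$. We remove the twist with an invariant mean.

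\begin{thm}\label{thm:scc}
If $\Gamma$ has stably commuting conjugates and $E$ is weakly almost periodic, then $\HH^n_b(\Gamma;E')\cong0$ for all $n\geq1$, with vanishing modulus at most $2n+1$.
\end{thm}

\begin{proof}
Let $c\in\CC^n_b(\Gamma;E')$ be a cocycle, let $D\subset\Gamma$ be finite and non-empty, and let $H:=\langle D\rangle$. By Lemma~\ref{lem:local}, it suffices to find a cochain on~$H$ of norm at most $(2n+1)\cdot|c|_\infty$ whose coboundary agrees with $c$ on $D^{n+1}$. Let $\phi_k$, $\psi_k$, $t_k$ be as in Lemma~\ref{lem:families} and consider the homomorphisms
\[ \Delta_k(h):=h\cdot\phi_k(h)=t_k\,\psi_k(h)\,t_k^{-1}. \]

\emph{Step 1: Twisted primitives.} We apply Proposition~\ref{prop:zeroone} to the family $(\phi_k)$, with $g=x$. This gives $a,a_k\in A(c)$ with $a_k(\Delta_k(x))\approx a(x)$ for all $x\in D^{n+1}$. Next we apply Corollary~\ref{cor:conjugated} to the family $(\psi_k)$, with $c_k:=a_k$. We obtain $b_k\in\CC^{n-1}_b(\Gamma;E')$ with $|b_k|_\infty\leq(n+1)\cdot|c|_\infty$ and
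\begin{equation}\label{eq:twisted}
\delta b_k\bigl(\Delta_k(x)\bigr)\approx a(x)\qquad\text{for all }x\in D^{n+1}.
\end{equation}

\emph{Step 2: Removing the twist.} Let $m$ be a mean on $\ell^\infty(H)$ that extends the two-sided invariant mean on the weakly almost periodic functions. We define linear maps $P_k\colon E'\to E'$ of norm at most~$1$ by
\[ \langle P_kv,u\rangle:=m\bigl(h\mapsto\langle\phi_k(h)v,u\rangle\bigr). \]
The function on the right is weakly almost periodic, because its left translates are the image of $\phi_k(H)u$ under a bounded linear map $E\to\ell^\infty(H)$. For all $h\in H$, $u\in E$ and $v\in E'$, we therefore have
\[ P_k\,\phi_k(h)=P_k,\qquad P_k\,h=h\,P_k,\qquad p_u(P_kv)\leq p_u(v). \]
The first property is the right invariance of~$m$, the second holds because $\phi_k(H)$ centralises~$H$, and the third follows from the definition of~$p_u$.

For $y\in H^n$, we set $b'_k(y):=P_k\,b_k(\Delta_k(y))$. Then
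\[ b'_k(hy)=P_k\,h\,\phi_k(h)\,b_k\bigl(\Delta_k(y)\bigr)=h\cdot b'_k(y)\qquad\text{for all }h\in H, \]
so $b'_k\in\CC^{n-1}_b(H;E')$. Applying $P_k$ to~\eqref{eq:twisted} gives
\begin{equation}\label{eq:untwisted}
\delta b'_k(x)\approx P_k\,a(x)\qquad\text{for all }x\in D^{n+1}.
\end{equation}

\emph{Step 3: Returning to $c$.} For $x\in H^{n+1}$ and $h\in H$, we have
\[ \phi_k(h)\cdot a(x)=a\bigl(x_0\phi_k(h),\dots,x_n\phi_k(h)\bigr)=a^{\phi_k(h)}(x). \]
Let $\bar a_k$ be the $m$-average of the cocycles $a^{\phi_k(h)}\in A(c)$. Since $m$ is a weak$*$ limit of finitely supported probability measures and $A(c)$ is compact and convex, $\bar a_k$ lies in $A(c)$. By construction, $\bar a_k(x)=P_k\,a(x)$ for all $x\in H^{n+1}$. Lemma~\ref{lem:prism}(1) provides $b''_k$ with $\delta b''_k=c-\bar a_k$ and $|b''_k|_\infty\leq n\cdot|c|_\infty$.

The cochains $b'_k+b''_k|_H$ have norm at most $(2n+1)\cdot|c|_\infty$. By~\eqref{eq:untwisted}, their coboundaries converge to $c$ on $D^{n+1}$. Any accumulation point is the desired cochain.
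\end{proof}

\section{Co-amenable subgroups and tame actions}\label{s:applications}

A subgroup $\Lambda\leq\Gamma$ is \emph{co-amenable} if $\Gamma/\Lambda$ carries a $\Gamma$-invariant mean. In this case, restriction to $\Lambda$ is injective in bounded cohomology with dual coefficients~\cite[Proposition~8.6.6]{Monod:book}; no countability is needed~\cite{Monod:lamp}. An action of $\Gamma$ on a compact Hausdorff space~$Z$ is \emph{tame} if $C(Z)$ is a tame module~\cite{GM}.

\begin{cor}\label{cor:tame}
Let $\Lambda\leq\Gamma$ be a co-amenable subgroup that satisfies the hypothesis of Theorem~\ref{thm:relative}. Then:
\begin{enumerate}
\item $\HH^n_b(\Gamma;E')\cong0$ for all $n\geq1$ and all tame $\Gamma$-modules $E$.
\item Every tame action of $\Gamma$ on a non-empty compact Hausdorff space preserves a Radon probability measure.
\end{enumerate}
\end{cor}

\begin{proof}
Restriction to $\Lambda$ is injective and, by Theorem~\ref{thm:relative}, zero. This proves the first part.

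For a tame action on~$Z$, the module $E:=C(Z)/\R$ is tame, and $E'$ consists of the signed Radon measures of total mass zero. Choose a Radon probability measure $\nu$ on~$Z$. By the first part, the cocycle $(g_0,g_1)\mapsto g_1\nu-g_0\nu$ has a primitive $g\mapsto g\lambda$ with $\lambda\in E'$. Then $\nu-\lambda$ is an invariant signed measure of total mass~$1$. Its normalised total variation is an invariant probability measure.
\end{proof}

\begin{example}
Corollary~\ref{cor:tame} applies to $\Gamma=G\wr\Z$ with $\Lambda=\bigoplus_\Z G$, for every group~$G$. It also applies to the Thompson group~$F$ with $\Lambda=[F,F]$, which has commuting conjugates. The separable case of the first part is Monod's theorem for these groups~\cite{Monod:lamp}.

Tameness cannot be dropped: The module $\ell^1(\Z)$ is not tame, and $\HH^2_b(G\wr\Z;\ell^\infty(\Z))\not\cong0$ if $G$ is free of rank~$2$~\cite{Monod:lamp}.
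\end{example}

\section{Vanishing moduli}\label{s:modulus}

In this section, the coefficients are real and trivial. Let $n\geq3$. For integers $j\geq1$, we set
\[ \varepsilon_j:=\begin{cases}1/j&\text{if }2j<n+1;\\ 1/(2j)&\text{if }2j=n+1;\\ 0&\text{if }2j>n+1,\end{cases} \]
and we let $\lambda_n:=\sum_{j\geq1}\varepsilon_j$. Thus $\lambda_3=5/4$, and $\lambda_n\geq\max\{5/4,\log(n/2)\}$ for all $n\geq3$.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be boundedly acyclic. Suppose that $\Gamma$ has a subgroup~$H$ with a class $\alpha\in\HH^{n-1}_b(H;\R)$ of positive semi-norm. Then the $n$-th vanishing modulus of $\Gamma$ is at least~$\lambda_n$.
\end{prop}

\begin{proof}
Let $z$ be a cocycle representing~$\alpha$. We extend $\lambda_n\cdot z$ to a cochain on~$\Gamma$ whose coboundary has norm at most $|z|_\infty$.

Choose a left $H$-equivariant retraction $\rho\colon\Gamma\to H$. For a coset $C=gH$ and $y\in\Gamma^n$, set $z_C(y):=z(\rho(g^{-1}y))$. This does not depend on the choice of~$g$, and we have $\delta z_C=0$ and $z_{\gamma C}(\gamma y)=z_C(y)$ for all $\gamma\in\Gamma$. Let $j_C(y)$ be the number of entries of a tuple $y$ that lie outside~$C$. With $w(j):=\sum_{i>j}\varepsilon_i$, we define
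\[ b(y):=\sum_{C\in\Gamma/H}w\bigl(j_C(y)\bigr)\cdot z_C(y). \]
Only cosets that meet $y$ contribute, because $w(n)=0$. Hence $b\in\CC^{n-1}_b(\Gamma;\R)$ and $b|_H=\lambda_n\cdot z$.

Let $x\in\Gamma^{n+1}$, let $C$ be a coset, and let $j:=j_C(x)$. Write $\widehat x_i$ for $x$ with the $i$-th entry omitted. If $j=0$, then $C$ contributes $w(0)\cdot\delta z_C(x)=0$ to $\delta b(x)$. If $j\geq1$, then subtracting $w(j)\cdot\delta z_C(x)=0$ shows that the contribution is
\[ \varepsilon_j\cdot\sum_{i\,:\,x_i\notin C}(-1)^i\,z_C(\widehat x_i). \]
Its absolute value is at most $j\varepsilon_j\cdot|z|_\infty$. The factor $j\varepsilon_j$ equals $1$, $1/2$ or~$0$, according to whether $C$ contains more than half, exactly half or less than half of the entries of~$x$. Summing over all cosets gives $|\delta b|_\infty\leq|z|_\infty$.

Let $b'$ be any bounded primitive of $\delta b$. As $\HH^{n-1}_b(\Gamma;\R)\cong0$, the cocycle $b'-b$ is a bounded coboundary. So $b'|_H$ represents $\lambda_n\cdot\alpha$, and $|b'|_\infty\geq\lambda_n\cdot\|\alpha\|$. The vanishing modulus is therefore at least $\lambda_n\cdot\|\alpha\|/|z|_\infty$. Finally, we let $|z|_\infty$ tend to $\|\alpha\|$.
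\end{proof}

The value $5/4$ also occurs in the computation of the simplicial volume of the product of a surface and an interval by Bucher, Frigerio and Pagliantini~\cite{BFP}.

\begin{cor}\label{cor:modulus}
Let $\Gamma$ be the group of all bijections of $\Q$ with bounded support. Then $\Gamma$ is binate and has commuting conjugates. For every $n\geq3$, its $n$-th vanishing modulus lies in $[\lambda_n,n+1]$.
\end{cor}

\begin{proof}
The group is binate~\cite[Proposition~3.11, Example~3.12]{FFLM}. It has commuting conjugates because it contains swaps of disjoint bounded intervals. So Corollary~\ref{cor:cc} gives bounded acyclicity and the upper bound.

Every countable group embeds in~$\Gamma$, by acting on $\Q\cap(0,1)$. In particular, $\Gamma$ contains the fundamental group of a closed oriented hyperbolic manifold of dimension $n-1$, whose bounded volume class has positive semi-norm~\cite{Gromov}. Proposition~\ref{prop:lower} gives the lower bound.
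\end{proof}

We do not know the exact order of growth of these moduli.

\section{Separable coefficients}\label{s:sep}

In the proof of Theorem~\ref{thm:scc}, tameness suffices for everything except the identity $P_k\,\phi_k(h)=P_k$. In degree~$2$, we can avoid this identity by using canonical cocycles. We need the following results of Burger--Monod~\cite{BM} and Kaimanovich~\cite{Kaimanovich}.

\begin{enumerate}
\item[(a)] Every countable group $H$ has a non-singular action on a probability space~$B$ with the following property: For all separable dual $H$-modules~$V$, the space $\HH^2_b(H;V)$ is isometrically isomorphic to the space of alternating equivariant cocycles in $L^\infty(B^3;V)$. This isomorphism is natural with respect to adjoint maps of modules.
\item[(b)] Let $H_1,H_2$ be finitely generated and let $V$ be a separable dual $(H_1\times H_2)$-module. Then the projections and the inclusions of coefficients induce an isomorphism
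\[ \HH^2_b(H_1;V^{H_2})\oplus\HH^2_b(H_2;V^{H_1})\cong\HH^2_b(H_1\times H_2;V). \]
\end{enumerate}

\begin{prop}\label{prop:degree2}
If $\Gamma$ has stably commuting conjugates, then $\HH^2_b(\Gamma;V)\cong0$ for every separable dual $\Gamma$-module $V$.
\end{prop}

\begin{proof}
Let $\alpha=[c]\in\HH^2_b(\Gamma;V)$ and let $\iota\colon H\to\Gamma$ be the inclusion of a finitely generated subgroup. For a homomorphism $\theta\colon H\to\Gamma$, let $f_\theta\in L^\infty(B^3;V)$ be the cocycle that corresponds to $\theta^*\alpha$ under~(a). Then $\|f_\theta\|_\infty\leq\|\alpha\|$. Since inner automorphisms act trivially on bounded cohomology, $f_{t\theta t^{-1}}=t\cdot f_\theta$ for all $t\in\Gamma$.

If $\theta$ and $\theta'$ have commuting images, then $f_{\theta\cdot\theta'}=f_\theta+f_{\theta'}$. Indeed, decompose the pull-back of $\alpha$ to $H\times H$ according to~(b), restrict it to the two factors and to the diagonal, and use the naturality in~(a).

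Let $\phi_k$, $\psi_k$, $t_k$ be as in Lemma~\ref{lem:families}. By additivity, for almost every $\xi\in B^3$ all finite subsums of the series $\sum_kf_{\phi_k}(\xi)$ and $\sum_kf_{\psi_k}(\xi)$ have norm at most~$\|\alpha\|$. A separable dual space contains no copy of~$c_0$, so both series converge by the Bessaga--Pe\l czy\'nski Theorem~\cite{BP}. In particular, their terms tend to zero. Letting $k\to\infty$ in
\[ f_\iota(\xi)+f_{\phi_k}(\xi)=t_k\cdot f_{\psi_k}(\xi) \]
gives $f_\iota=0$. Thus $c|_H$ has a bounded primitive.

By Lemma~\ref{lem:local}, it remains to bound these primitives uniformly in~$H$, and it suffices to do so along an arbitrary sequence $(H_i)_{i\in\N}$ of finitely generated subgroups. The countable group $G:=\bigoplus_iH_i$ acts coordinatewise on the separable dual space $W:=\ell^2(\N;V)$. By~(a), the semi-norm on $\HH^2_b(G;W)$ is a norm. So the coboundaries in degree~$2$ form a closed subspace, and the Open Mapping Theorem gives a constant $K$ such that each of them has a primitive of at most $K$ times its norm. We apply this to the pull-back of $c|_{H_i}$ to~$G$, placed in the $i$-th coordinate of~$W$. Restricting the primitive to $H_i$ and projecting to that coordinate yields a primitive of $c|_{H_i}$ of norm at most $K\cdot|c|_\infty$.
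\end{proof}

The following case is left open.

\begin{quest}\label{q:sep}
Let $\Gamma$ be binate, let $V$ be a separable dual $\Gamma$-module, and let $n\geq3$. Is $\HH^n_b(\Gamma;V)\cong0$?
\end{quest}

By Theorems~\ref{intro:binate} and~\ref{intro:cc}, a counterexample would require both a group without commuting conjugates and a predual that is not weakly almost periodic.

\appendix

\section{Proof of the zero-one law}\label{appx}

Tameness enters through the following form of the Dunford--Pettis property of~$L^\infty$.

\begin{lemma}\label{lem:compact}
Let $E$ be a tame $\Gamma$-module, let $\Omega$ be a probability space, and let $T\colon E\to L^\infty(\Omega)$ be bounded and linear. Then $T(\Gamma u)$ is relatively compact in $L^2(\Omega)$ for every $u\in E$.
\end{lemma}

\begin{proof}
Every sequence in $\Gamma u$ has a weakly Cauchy subsequence $(u_i)$. Then $(Tu_i)$ is bounded and weakly Cauchy in $L^\infty(\Omega)$. We identify this algebra with $C(Y)$, where $Y$ is its spectrum; integration over $\Omega$ becomes a Radon probability measure on~$Y$. The sequence $(Tu_i)$ converges at every point of~$Y$. By dominated convergence, it is a Cauchy sequence for the $L^2$-norm.
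\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zeroone}]
Let $d_1,d_2,\dots$ be independent and uniformly distributed in~$D$. Let $\mu_N$ be the law of $\theta_1(d_1)\cdots\theta_N(d_N)$. For $k\leq N$, let $\mu_{N,k}$ be the law of the same product with the $k$-th factor omitted. We fix a non-principal ultrafilter $\omega$ on~$\N$ and define
\[ a:=\lim_{N\to\omega}c^{\mu_N}\qquad\text{and}\qquad a_k:=\lim_{N\to\omega}c^{\mu_{N,k}}. \]
These limits exist in the compact set $A(c)$.

Fix $g\in\Gamma^{n+1}$ and $x\in D^{n+1}$. Let $S:=D^{n+1}$ and equip $\Omega:=\prod_{k\geq1}S$ with the product of the uniform measures. For $\sigma=(\sigma_k)_{k\geq1}\in\Omega$, we set
\[ F_N(\sigma):=c\bigl(g\cdot\theta_1(\sigma_1)\cdots\theta_N(\sigma_N)\bigr)\in E'. \]
The expected value of $F_N$ is $c^{\mu_N}(g)$. As the family is commuting, the $k$-th factor can be moved to the front of the product. So, for $N\geq k$, the expected value of $F_N$ conditioned on $\sigma_k=x$ is $c^{\mu_{N,k}}(g\cdot\theta_k(x))$. With
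\[ r_k:=|S|\cdot\mathbf{1}_{\{\sigma_k=x\}}-1, \]
we thus have, for all $w\in E$ and $N\geq k$,
\begin{equation}\label{eq:influence}
\bigl\langle c^{\mu_{N,k}}\bigl(g\cdot\theta_k(x)\bigr)-c^{\mu_N}(g),\,w\bigr\rangle=\int_\Omega r_k(\sigma)\cdot\langle F_N(\sigma),w\rangle\,d\sigma.
\end{equation}

We define $T\colon E\to L^\infty(\Omega)$ by $Tw:=\lim_{N\to\omega}\langle F_N(\,\cdot\,),w\rangle$, where the limit is taken in the weak$*$ topology of $L^\infty(\Omega)=L^1(\Omega)'$. This map is linear and has norm at most $|c|_\infty$. Passing to the limit in~\eqref{eq:influence} and taking the supremum over $w\in\Gamma u$, we obtain
\[ p_u\Bigl(a_k\bigl(g\cdot\theta_k(x)\bigr)-a(g)\Bigr)=\sup_{f\in T(\Gamma u)}\Bigl|\int_\Omega r_k\cdot f\Bigr|\qquad\text{for all }u\in E. \]
The functions $r_k$ are independent, have mean zero, and are uniformly bounded. Hence they form a bounded orthogonal sequence in $L^2(\Omega)$, and their inner products tend to zero uniformly on every relatively compact subset of $L^2(\Omega)$. By Lemma~\ref{lem:compact}, $T(\Gamma u)$ is such a subset. Therefore $a_k(g\cdot\theta_k(x))\approx a(g)$.
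\end{proof}

\end{document}
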